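\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mes}{[\M(\Omega)]^{N\times n}}
\newcommand{\mesdf}{[\M(\Omega)]_{df}^{N\times n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\wsconv}{\overset{\ast}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Homogenization of line tension energies by duality}
\author{Claude}
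\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[c]{0.8\textwidth}
Abstract: We give a short proof of the theorem of Fortuna and Garroni on the $\Gamma$-convergence of rescaled line tension energies to a convex functional on divergence free measures. The geometric construction behind their upper bound is replaced by two applications of the Hahn--Banach theorem. The theorem was stated for simply connected Lipschitz domains of $\R^3$; the present proof works in every bounded open subset of $\R^n$. It also shows that closed polygonal networks are dense in energy among divergence free measures.
\end{minipage}
\end{center}

\section*{Keywords}
Gamma convergence, dislocations, divergence free measures, convex duality.

\section{Introduction}

A system of dislocations in a body $\Omega\subset\R^n$ is described by a divergence free measure $\mu=\theta\otimes\tau\,\ha^1\mres\gamma$. Here $\gamma$ is a $1$-rectifiable set, $\tau$ is its unit tangent, and the Burgers vector $\theta$ takes values in a lattice. When the lattice is $\sigma\Z^N$, the rescaled line tension energy of the system is
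\[
E_\sigma(\mu)=\int_\gamma\sigma\,\psi\Big(\frac{\theta}{\sigma},\tau\Big)\,d\ha^1 .
\]
Fortuna and Garroni \cite{FG} proved that, if $\psi$ is $\ha^1$-elliptic and coercive and $\Omega\subset\R^3$ is bounded, Lipschitz and simply connected, then $E_\sigma$ $\Gamma$-converges as $\sigma\to0$ to a functional
\[
E_0(\mu)=\int_\Omega g\Big(\frac{d\mu}{d\|\mu\|}\Big)\,d\|\mu\|
\]
on divergence free measures, where $g$ is convex, $1$-homogeneous and determined by $\psi$. The planar case is due to Conti, Garroni and M\"uller \cite{CGMu}. Line tension energies arise as dilute limits of elasticity \cite{CGO}, and $E_0$ is the self energy of a continuous distribution of defects. The purpose of this note is to give a simpler proof of the result of \cite{FG} (see Theorem~\ref{th-main}).

The difficulty lies in the upper bound. In \cite{FG} the limit measure is smoothed up to the boundary, extended across it, and made piecewise constant by interpolating a vector potential. Each tetrahedron of a triangulation is then filled with families of parallel lines, which are joined across the faces and corrected so as to restore the constraint. Finally, the resulting measure is decomposed into loops, whose multiplicities are rounded.

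None of these constructions is needed if one argues by duality. Closed polygonal networks with real weights and cost at most $E_0(\mu)$ define a convex set of measures. If $\mu$ were not in its closure, a continuous matrix field $\varphi$ would separate $\mu$ from it. After normalization, the integral of $\varphi$ along any closed network is then at most the cost of the network. The Hahn--Banach theorem turns this into a pointwise condition: there is a Lipschitz map $u$, vanishing outside $\Omega$, with $(\varphi+\nabla u):A\le g(A)$ for all matrices $A$. As $\mu$ annihilates gradients, we obtain $\langle\mu,\varphi\rangle\le E_0(\mu)$, a contradiction. Real weights are then replaced by weights in $\sigma\Z$ by linear algebra. The dimension, the topology of $\Omega$ and the regularity of $\partial\Omega$ play no role. Unlike the proof in \cite{FG}, this argument does not exhibit the optimal microstructure.

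The lower bound below is that of \cite{FG}, and the plan of passing through polyhedral measures and then taking integer parts comes from \cite{CGMu,FG}. The closest use of duality that we know is by Lohmann, Schmitzer and Wirth \cite{LSW}. For a cost which is a norm of the multiplicity and does not depend on the direction, they identify the flat relaxation of the polyhedral energy in $\R^n$. They do so by applying a vectorial Kantorovich--Rubinstein formula on the cells of a fine partition, and the set $K$ in \eqref{eq-K} is the anisotropic version of their constraint on the potentials. The use of the Hahn--Banach theorem on cycles is classical \cite{Fed,Sul}, as is the duality between finite sums of Dirac masses and Lipschitz functions \cite{AE}. For $N=1$ our scheme is familiar from Aubry--Mather theory, where closed measures are approximated by closed curves \cite{Ban,Ber} and are tested with regularized Lipschitz subsolutions \cite{FS}. What is done here is to apply this scheme, globally and with vector multiplicities, to the upper bound for $E_\sigma$.

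As in \cite{FG}, the proof yields a density result for divergence free measures (Theorem~\ref{th-approx}). In the scalar case in $\R^n$, approximation by closed curves was asserted by Bourgain and Brezis \cite{BB} and deduced in \cite{GHS} from Smirnov's decomposition \cite{Smi}. See \cite{BRT} for recent polyhedral approximations of scalar currents with control of anisotropic energies. We do not use these results. Apart from textbook analysis, we only quote the subadditivity and the linear growth of $\ha^1$-elliptic densities from \cite{CGMa}.

Section~\ref{sec-prelim} contains the notation, the statement of the theorem and the lower bound. The duality argument is in Section~\ref{sec-approx}, and the recovery sequence is obtained in Section~\ref{sec-upper}.

\section{Preliminaries and statement of the main result}\label{sec-prelim}

Throughout, $n\ge2$, $N\ge1$, and $\Omega\subset\R^n$ is a bounded open set. We write $\xi:A$ for the Euclidean scalar product of two matrices and $|A|$ for the associated norm.

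\subsection{Configurations}

The space $\mes$ of bounded $\R^{N\times n}$-valued Radon measures on $\Omega$ is the dual of $[C_0(\Omega)]^{N\times n}$, with pairing $\langle\mu,\varphi\rangle=\int_\Omega\varphi:d\mu$. The total variation of $\mu$ is denoted by $\|\mu\|$. Functions in $C_0(\Omega)$ are extended by zero, and so are uniformly continuous on $\R^n$. The divergence free measures, that is, those with
\begin{equation}\label{eq-df}
\langle\mu,\nabla v\rangle=0\qquad\text{for all }v\in[C_c^\infty(\Omega)]^N,
\end{equation}
form a weakly$*$ closed subspace $\mesdf$. For $\sigma>0$, the set $\M^1_{df}(\Omega;\sigma\Z^N\times\Sph)$ consists of the divergence free measures
\[
\mu=\theta\otimes\tau\,\ha^1\mres\gamma,
\]
where $\gamma\subset\Omega$ is $1$-rectifiable, $\tau$ is a measurable unit tangent field, and $\theta:\gamma\to\sigma\Z^N$ is $\ha^1$-integrable.

\subsection{Energy densities and their main properties}

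Following \cite{CGMa}, a Borel function $\psi:\Z^N\times\Sph\to[0,+\infty)$ is called \emph{$\ha^1$-elliptic} if, for all $b$ and $t$,
\[
\psi(b,t)=\inf\int_\gamma\psi(\theta,\tau)\,d\ha^1 .
\]
The infimum is over all $\theta\otimes\tau\,\ha^1\mres\gamma\in\M^1_{df}(B_{1/2};\Z^N\times\Sph)$ that agree with $b\otimes t\,\ha^1\mres\R t$ outside a compact subset of the ball $B_{1/2}$.

Let $\psi$ be $\ha^1$-elliptic with $\psi(b,t)\ge\frac1c|b|$. Taking as competitors the empty set and the diameter with reversed orientation, we see that $\psi(0,t)=0$ and
\begin{equation}\label{eq-sym}
\psi(-b,-t)=\psi(b,t).
\end{equation}
By \cite[Lemma 3.2 (iii), (iv)]{CGMa}, after enlarging $c$ we also have
\begin{equation}\label{eq-psi}
\psi(b+b',t)\le\psi(b,t)+\psi(b',t),\qquad \frac1c|b|\le\psi(b,t)\le c|b|
\end{equation}
for all $b,b'\in\Z^N$ and $t\in\Sph$. Ellipticity will be used only through \eqref{eq-sym} and \eqref{eq-psi}.

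The effective density is defined as in \cite{FG}. Set $\psi(b,t)=+\infty$ for $b\in\R^N\setminus\Z^N$, let
\[
\psi_\infty(b,t):=\liminf_{s\to+\infty}\frac{\psi(sb,t)}{s},
\]
and let $g:=g_\infty^{**}$ be the convex envelope of
\begin{equation}\label{eq-ginfty}
g_\infty(A):=\begin{cases}\psi_\infty(b,t)&\text{if }A=b\otimes t,\ b\in\R^N,\ t\in\Sph,\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}
We shall work instead with the closed convex set
\begin{equation}\label{eq-K}
K:=\big\{\xi\in\R^{N\times n}:\ \xi:(b\otimes t)\le\psi(b,t)\ \text{ for all }b\in\Z^N,\ t\in\Sph\big\}.
\end{equation}
By \eqref{eq-psi}, $K$ contains the ball of radius $1/c$ about the origin, and the entries of its elements are at most $c$ in absolute value.

\begin{lemma}\label{lem-g}
We have $g(A)=\max_{\xi\in K}\xi:A$. In particular $g$ is finite, convex and positively $1$-homogeneous, $g(A)\ge|A|/c$, and $g(b\otimes t)\le\psi(b,t)$.
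\end{lemma}

\begin{proof}
If $\xi\in K$, then $\xi:(b\otimes t)\le\psi(sb,t)/s$ for all $b\in\R^N$, $t\in\Sph$ and $s>0$. Hence $\xi:A\le g_\infty(A)$ for all $A$. Conversely, the latter condition implies $\xi\in K$, because for $b\in\Z^N$ subadditivity gives
\[
\psi_\infty(b,t)\le\liminf_{k\in\mathbb N,\ k\to\infty}\frac{\psi(kb,t)}{k}\le\psi(b,t).
\]
Since $g_\infty$ is positively $1$-homogeneous and $g_\infty(0)=0$, it follows that the conjugate $g_\infty^*$ equals $0$ on $K$ and $+\infty$ elsewhere. Conjugating once more gives the formula.
\end{proof}

\subsection{The $\Gamma$-convergence result}

The main theorem of \cite{FG} is the following statement in the case where $n=3$ and $\Omega$ is Lipschitz and simply connected.

\begin{theorem}\label{th-main}
Let $\Omega\subset\R^n$ be bounded and open, and let $\psi:\Z^N\times\Sph\to[0,+\infty)$ be $\ha^1$-elliptic with $\psi(b,t)\ge\frac1c|b|$. As $\sigma\to0$, the functionals
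\[
E_\sigma(\mu):=\begin{cases}\displaystyle\int_\gamma\sigma\psi\Big(\frac\theta\sigma,\tau\Big)d\ha^1&\text{if }\mu=\theta\otimes\tau\,\ha^1\mres\gamma\in\M^1_{df}(\Omega;\sigma\Z^N\times\Sph),\\ +\infty&\text{otherwise}\end{cases}
\]
$\Gamma$-converge in the weak$*$ topology of $\mes$ to
\[
E_0(\mu):=\begin{cases}\displaystyle\int_\Omega g\Big(\frac{d\mu}{d\|\mu\|}\Big)d\|\mu\|&\text{if }\mu\in\mesdf,\\ +\infty&\text{otherwise,}\end{cases}
\]
where $g$ is the convex envelope of the function $g_\infty$ in \eqref{eq-ginfty}.
\end{theorem}

\begin{remark}
Since $\|\mu\|(\Omega)\le cE_\sigma(\mu)$, measures of bounded energy lie in a ball of $\mes$, which is weakly$*$ compact and metrizable. It is therefore enough to work with sequences.
\end{remark}

The theorem follows from Propositions~\ref{pro-lower} and~\ref{pro-upper}. We recall the short proof of the first one.

\begin{proposition}\label{pro-lower}
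If $\sigma_j\to0$ and $\mu_j\wsconv\mu$, then $\liminf_jE_{\sigma_j}(\mu_j)\ge E_0(\mu)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-g}, $g(\theta\otimes\tau)\le\sigma\psi(\theta/\sigma,\tau)$, so $E_0\le E_\sigma$ for every $\sigma$. Reshetnyak's theorem \cite[Theorem 2.38]{AFP} states that $\mu\mapsto\int_\Omega g(d\mu/d\|\mu\|)\,d\|\mu\|$ is sequentially weakly$*$ lower semicontinuous whenever $g$ is nonnegative, continuous, convex and positively $1$-homogeneous. As $\mesdf$ is closed, $E_0$ has the same property, and the claim follows.
\end{proof}

\section{Approximation of divergence free measures}\label{sec-approx}

In this section the lattice constraint is relaxed by allowing real weights.

\subsection{Polygonal networks}

\begin{definition}
A \emph{network} is a finite, possibly empty, list $P=(\lambda_i,b_i,x_i,y_i)_{i=1}^m$, where $\lambda_i>0$, $b_i\in\Z^N$, and $x_i\ne y_i$ are points of $\R^n$. With $t_i:=(y_i-x_i)/|y_i-x_i|$, its measure, boundary and cost are
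\begin{align*}
\mu_P&:=\sum_i\lambda_i\,b_i\otimes t_i\,\ha^1\mres([x_i,y_i]\cap\Omega),\\
\partial P&:=\sum_i\lambda_i\,b_i\,(\delta_{y_i}-\delta_{x_i})\mres\Omega,\\
F(P)&:=\sum_i\lambda_i\,\psi(b_i,t_i)\,|y_i-x_i| .
\end{align*}
We say that $P$ is \emph{closed} if $\partial P=0$.
\end{definition}

The segments may overlap and may leave $\Omega$, and endpoints outside $\Omega$ do not contribute to $\partial P$. We denote by $P+Q$ the concatenation of two lists, and by $sP$, for $s>0$, the network with weights $s\lambda_i$. The quantities $\mu_P$, $\partial P$ and $F(P)$ are additive and positively homogeneous in $P$, and by \eqref{eq-psi}
\begin{equation}\label{eq-mass}
\|\mu_P\|(\Omega)\le cF(P).
\end{equation}
For $v\in[C_c^\infty(\Omega)]^N$ we have
\[
\langle\mu_P,\nabla v\rangle=\sum_i\lambda_i\,b_i\cdot\big(v(y_i)-v(x_i)\big)=\int_\Omega v\cdot d(\partial P),
\]
so $\mu_P$ is divergence free when $P$ is closed.

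\begin{theorem}[Approximation by closed networks]\label{th-approx}
For every $\mu\in\mesdf$ there are closed networks $P_k$ such that $\mu_{P_k}\wsconv\mu$ and $F(P_k)\le E_0(\mu)$ for all $k$.
\end{theorem}

\subsection{The duality argument}

The proof of Theorem~\ref{th-approx} rests on two lemmas. The first shows that a field which is dominated by the cost on closed networks takes values in $K$ up to a gradient.

\begin{lemma}[Potential]\label{lem-potential}
Let $\varphi\in[C_0(\Omega)]^{N\times n}$ satisfy
\begin{equation}\label{eq-dominated}
\langle\mu_P,\varphi\rangle\le F(P)\qquad\text{for every closed network }P.
\end{equation}
Then there is a Lipschitz map $u:\R^n\to\R^N$ such that $u=0$ outside $\Omega$ and $\varphi+\nabla u\in K$ almost everywhere in $\R^n$.
\end{lemma}

\begin{proof}
Let $V$ be the real vector space of finite sums $\sum_la_l\delta_{z_l}$, with $a_l\in\R^N$ and $z_l\in\Omega$. Set $G(P):=F(P)-\langle\mu_P,\varphi\rangle$ and
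\[
p(f):=\inf\{G(P):\ \partial P=f\},\qquad f\in V.
\]
Every $f\in V$ is the boundary of a network. Indeed, $V$ is generated under addition by the elements $\pm\lambda e_j\delta_z$ with $\lambda>0$ and $z\in\Omega$, and such an element is the boundary of $(\lambda,\pm e_j,x_0,z)$ for any $x_0\notin\Omega$. Thus $p(f)<+\infty$. Fix a network $Q$ with $\partial Q=-f$. If $\partial P=f$, then $P+Q$ is closed, and \eqref{eq-dominated} gives $G(P)\ge-G(Q)$. Thus $p(f)>-\infty$. Also $p(0)=0$, by \eqref{eq-dominated} and because the empty network is closed. Since $G$ and $\partial$ are additive and positively homogeneous, $p:V\to\R$ is sublinear.

By the Hahn--Banach theorem there is a linear map $\ell:V\to\R$ with $\ell\le p$. Define $u(z)\in\R^N$ for $z\in\Omega$ by
\[
\ell(a\delta_z)=a\cdot u(z)\qquad\text{for all }a\in\R^N,
\]
and set $u=0$ outside $\Omega$. Let $x\in\R^n$, $t\in\Sph$, $h>0$ and $b\in\Z^N$. For the network $P$ consisting of the single segment $(1,b,x,x+ht)$, the inequality $\ell(\partial P)\le p(\partial P)\le G(P)$ reads
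\begin{equation}\label{eq-segment}
b\cdot\big(u(x+ht)-u(x)\big)+\int_0^h\varphi(x+st):(b\otimes t)\,ds\le h\,\psi(b,t).
\end{equation}
Taking $b=\pm e_j$ shows that each component of $u$ is Lipschitz on $\R^n$ with constant $c+\|\varphi\|_\infty$. By Rademacher's theorem, $u$ is differentiable at almost every $x$. At such a point we divide \eqref{eq-segment} by $h$ and let $h\to0$. Since $\varphi$ is continuous, we obtain
\[
\big(\nabla u(x)+\varphi(x)\big):(b\otimes t)\le\psi(b,t)\qquad\text{for all }b\in\Z^N,\ t\in\Sph,
\]
which means that $\varphi(x)+\nabla u(x)\in K$.
\end{proof}

The second lemma is an integration by parts.

\begin{lemma}[Calibration]\label{lem-calibration}
Let $\varphi\in[C_0(\Omega)]^{N\times n}$, and let $u:\R^n\to\R^N$ be Lipschitz, with $u=0$ outside $\Omega$ and $\varphi+\nabla u\in K$ almost everywhere. Then $\langle\mu,\varphi\rangle\le E_0(\mu)$ for every $\mu\in\mesdf$.
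\end{lemma}

\begin{proof}
Let $\rho_\eps$ be a standard mollifier supported in $B_\eps$, and set $u_\eps:=u*\rho_\eps$ and $\varphi_\eps:=\varphi*\rho_\eps$. As $K$ is closed and convex, $\varphi_\eps+\nabla u_\eps\in K$ everywhere. Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. Using \eqref{eq-df} with $v=\eta u_\eps$, and then Lemma~\ref{lem-g} together with $g\ge0$, we get
\begin{align*}
\langle\mu,\eta\varphi_\eps\rangle
&=\langle\mu,\eta(\varphi_\eps+\nabla u_\eps)\rangle+\langle\mu,u_\eps\otimes\nabla\eta\rangle\\
&\le E_0(\mu)+\int_\Omega|u_\eps|\,|\nabla\eta|\,d\|\mu\| .
\end{align*}
Since $u_\eps\to u$ and $\varphi_\eps\to\varphi$ uniformly, it follows that
\begin{equation}\label{eq-cutoff}
\langle\mu,\eta\varphi\rangle\le E_0(\mu)+\int_\Omega|u|\,|\nabla\eta|\,d\|\mu\| .
\end{equation}
Let $d(x):=\operatorname{dist}(x,\R^n\setminus\Omega)$, so that $|u|\le\operatorname{Lip}(u)\,d$. For $\delta>0$ choose $\eta:=\chi_{\{d>2\delta\}}*\rho_\delta\in C_c^\infty(\Omega)$. Then $|\nabla\eta|\le C/\delta$, and $\eta=1$ on the open set $\{d>3\delta\}$. Hence the last integral in \eqref{eq-cutoff} is at most
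\[
3C\operatorname{Lip}(u)\,\|\mu\|\big(\{x\in\Omega:\ d(x)\le3\delta\}\big).
\]
As $\delta\to0$ these sets decrease to the empty set, so this quantity tends to zero, while $\langle\mu,\eta\varphi\rangle\to\langle\mu,\varphi\rangle$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-approx}]
If $\mu=0$ we take the empty network. Otherwise $0<E_0(\mu)<+\infty$. The set
\[
\mathcal C:=\{\mu_P:\ P\text{ is a closed network and }F(P)\le E_0(\mu)\}
\]
is convex and contains $0$. By \eqref{eq-mass} it is bounded, so its weak$*$ closure is metrizable. It therefore suffices to show that $\mu$ belongs to this closure.

Suppose it does not. By the Hahn--Banach separation theorem in the weak$*$ topology, there are $\varphi\in[C_0(\Omega)]^{N\times n}$ and $\alpha\in\R$ such that
\[
\sup_{\nu\in\mathcal C}\langle\nu,\varphi\rangle<\alpha<\langle\mu,\varphi\rangle .
\]
Since $0\in\mathcal C$ we have $\alpha>0$, and after rescaling $\varphi$ we may assume that $\alpha=E_0(\mu)$. Let $P$ be a closed network. If $F(P)>0$, then $\frac{\alpha}{F(P)}\mu_P\in\mathcal C$, and so $\langle\mu_P,\varphi\rangle\le F(P)$. If $F(P)=0$, the same inequality holds because $\mu_P=0$. Thus $\varphi$ satisfies \eqref{eq-dominated}. Lemmas~\ref{lem-potential} and~\ref{lem-calibration} now give $\langle\mu,\varphi\rangle\le E_0(\mu)=\alpha$, a contradiction.
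\end{proof}

\begin{remark}
The density $\psi(b,t)=|b|$ satisfies \eqref{eq-sym} and \eqref{eq-psi}, and for $N=1$ it gives $g=|\cdot|$. Hence Theorem~\ref{th-approx} shows that every divergence free vector measure on $\Omega$ is a weak$*$ limit of polygonal divergence free measures of no greater mass. This is a counterpart, in bounded open sets, of the strict approximation in \cite{GHS}.
\end{remark}

\section{The upper bound}\label{sec-upper}

It remains to move the weights into $\sigma\Z$ while keeping the network closed.

\begin{proposition}\label{pro-upper}
For every $\mu\in\mesdf$ there are measures $\mu_\sigma\in\M^1_{df}(\Omega;\sigma\Z^N\times\Sph)$ such that $\mu_\sigma\wsconv\mu$ as $\sigma\to0$ and
\[
\limsup_{\sigma\to0}E_\sigma(\mu_\sigma)\le E_0(\mu).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Rounding a closed network.}
Let $P=(\lambda_i,b_i,x_i,y_i)_{i=1}^m$ be closed. With $b_i$, $x_i$, $y_i$ fixed, closedness is the condition
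\[
\sum_{i:\,y_i=z}\lambda_ib_i=\sum_{i:\,x_i=z}\lambda_ib_i\qquad\text{for every endpoint }z\in\Omega .
\]
This is a finite homogeneous linear system for $\lambda\in\R^m$ with integer coefficients. By Gaussian elimination, its space of real solutions has a basis $w^1,\dots,w^r$ of vectors in $\Z^m$. Write $\lambda=\sum_la_lw^l$ and set
\[
\lambda^\sigma:=\sum_l\sigma\Big\lfloor\frac{a_l}{\sigma}\Big\rfloor w^l\in\sigma\Z^m .
\]
Then $\lambda^\sigma$ solves the system and tends to $\lambda$ as $\sigma\to0$. For small $\sigma$ its entries are therefore positive, and $P^\sigma:=(\lambda_i^\sigma,b_i,x_i,y_i)_{i=1}^m$ is a closed network. Moreover
\begin{equation}\label{eq-round}
\|\mu_{P^\sigma}-\mu_P\|(\Omega)\to0,\qquad F(P^\sigma)\to F(P).
\end{equation}

Let $\gamma:=\Omega\cap\bigcup_i[x_i,y_i]$. For $x\in\gamma$ let $I(x):=\{i:\ x\in[x_i,y_i]\}$ and $\tau(x):=t_{\min I(x)}$. Two nonparallel segments meet in at most one point. Hence, for all but finitely many $x\in\gamma$, there are signs $s_i(x)=\pm1$ such that $t_i=s_i(x)\tau(x)$ for all $i\in I(x)$. Thus $\mu_{P^\sigma}=\theta\otimes\tau\,\ha^1\mres\gamma$, where
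\[
\theta(x)=\sum_{i\in I(x)}\lambda_i^\sigma s_i(x)\,b_i\in\sigma\Z^N ,
\]
and so $\mu_{P^\sigma}\in\M^1_{df}(\Omega;\sigma\Z^N\times\Sph)$. The numbers $\lambda_i^\sigma/\sigma$ are positive integers, so subadditivity and \eqref{eq-sym} give
\[
\sigma\psi\Big(\frac{\theta(x)}\sigma,\tau(x)\Big)\le\sum_{i\in I(x)}\lambda_i^\sigma\,\psi\big(s_i(x)b_i,\tau(x)\big)=\sum_{i\in I(x)}\lambda_i^\sigma\,\psi(b_i,t_i).
\]
Integrating over $\gamma$, we find
\begin{equation}\label{eq-energy}
E_\sigma(\mu_{P^\sigma})\le F(P^\sigma).
\end{equation}

\medskip
\emph{Step 2: Conclusion.}
Let $P_k$ be the networks given by Theorem~\ref{th-approx}. By \eqref{eq-round} and \eqref{eq-energy}, there is a sequence $\sigma_k$ decreasing strictly to $0$ such that, for all $\sigma\le\sigma_k$, the network $P_k^\sigma$ is defined and
\[
\|\mu_{P_k^\sigma}-\mu_{P_k}\|(\Omega)\le\frac1k,\qquad E_\sigma(\mu_{P_k^\sigma})\le F(P_k)+\frac1k\le E_0(\mu)+\frac1k .
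\]
Set $\mu_\sigma:=\mu_{P_k^\sigma}$ for $\sigma_{k+1}<\sigma\le\sigma_k$, and $\mu_\sigma:=0$ for $\sigma>\sigma_1$. Since $\mu_{P_k}\wsconv\mu$, this family has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{AE} R.~F.~Arens, J.~Eells. On embedding uniform and topological spaces. \emph{Pacific J. Math.} 6 (1956), 397--403.

\bibitem{Ban} V.~Bangert. Minimal measures and minimizing closed normal one-currents. \emph{Geom. Funct. Anal.} 9 (1999), 413--427.

\bibitem{Ber} P.~Bernard. Young measures, superposition and transport. \emph{Indiana Univ. Math. J.} 57 (2008), 247--275.

\bibitem{BRT} P.~Bonicatto, F.~Rindler, H.~Turnbull. On the strict approximation of currents and space-time trajectories. arXiv:2610.29981, 2026.

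\bibitem{BB} J.~Bourgain, H.~Brezis. New estimates for the Laplacian, the div--curl, and related Hodge systems. \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 539--543.

\bibitem{CGMa} S.~Conti, A.~Garroni, A.~Massaccesi. Modeling of dislocations and relaxation of functionals on 1-currents with discrete multiplicity. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1847--1874.

\bibitem{CGMu} S.~Conti, A.~Garroni, S.~M\"uller. Homogenization of vector-valued partition problems and dislocation cell structures in the plane. \emph{Boll. Unione Mat. Ital.} 10 (2017), 3--17.

\bibitem{CGO} S.~Conti, A.~Garroni, M.~Ortiz. The line-tension approximation as the dilute limit of linear-elastic dislocations. \emph{Arch. Ration. Mech. Anal.} 218 (2015), 699--755.

\bibitem{FS} A.~Fathi, A.~Siconolfi. Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation. \emph{Invent. Math.} 155 (2004), 363--388.

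\bibitem{Fed} H.~Federer. Real flat chains, cochains and variational problems. \emph{Indiana Univ. Math. J.} 24 (1974), 351--407.

\bibitem{FG} M.~Fortuna, A.~Garroni. Homogenization of line tension energies. arXiv:2304.12132, 2023.

\bibitem{GHS} J.~Goodman, F.~Hernandez, D.~Spector. Two approximation results for divergence free measures. arXiv:2010.14079, 2020.

\bibitem{LSW} J.~Lohmann, B.~Schmitzer, B.~Wirth. Formulas for the $h$-mass on $1$-currents with coefficients in $\R^m$. arXiv:2407.10158, 2024.

\bibitem{Smi} S.~K.~Smirnov. Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows. \emph{St. Petersburg Math. J.} 5 (1994), 841--867.

\bibitem{Sul} D.~Sullivan. Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} 36 (1976), 225--255.

\end{thebibliography}

\end{document}
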